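\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}[3]{\mathsf{D}^{\mathsf{#1}}_{\mathsf{#2}}(#3)}
\newcommand{\opp}{{}^{\mathsf{op}}}
\newcommand{\shift}{{\mathsf\Sigma}}
\newcommand{\babar}[1]{\mathsf{B}#1}
\newcommand{\ten}[1]{\mathsf{T}^{\mathsf a}(#1)}
\newcommand{\ltensor}{\otimes^{\mathsf L}}
\newcommand{\rhom}{\operatorname{{\mathsf R}Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\dd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\col}{\colon}
\newcommand{\BZ}{\mathbb Z}

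\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{Claim}{Claim}
\newtheorem*{Notes}{Notes}
\swapnumbers
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newenvironment{bfchunk}[1]{\begin{chunk}\textbf{#1}}{\end{chunk}}
\numberwithin{equation}{theorem}

\begin{document}
\title[The full range of Koszul duality]
{The full range of contravariant Koszul duality for DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected chain algebra or a simply connected cochain algebra $A$ with
degreewise finite homology, Avramov showed that $\mathrm{RHom}_A(?,k)$ is a duality
on DG modules whose homology is degreewise finite and bounded on one side. We find
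the largest category to which this duality extends. It consists of the complete DG
modules that are vector space duals and have countable Betti numbers. The description
needs no vanishing condition on $\mathrm{H}(A)$, and $k$ can be replaced by any DG
module $K$, provided $\mathrm{H}(K)$ and $\mathrm{Ext}_A(K,K)$ are degreewise finite.
We also determine the Golod DG algebras for which the original duality is maximal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a DG algebra over a field $k$, let $K$ be a left DG $A$-module, and set
$E=\rhom_A(K,K)$. Our subject is the part of the derived category $\D{}{}A$ on which
$\rhom_A(?,K)$ is a duality. Two earlier theorems are the point of departure.

Avramov \cite[Theorem 9.1]{Av} assumes that $\HH(A)$ is degreewise finite, that
$\HH_0(A)=k$, and that
\[
\text{(hp)}\quad \HH_{<0}(A)=0
\qquad\text{or}\qquad
\text{(hn)}\quad \HH_{>0}(A)=0=\HH_{-1}(A)
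\]
For the DG module $K$ with $\HH(K)=k$ he proves that $\rhom_A(?,K)$ is an equivalence
$\D{hf}{ha}A\opp\equiv\D{hf}{ha}E$. The superscript $\mathsf{hf}$ selects the DG
modules with degreewise finite homology. The subscript $\mathsf{ha}$ selects those
whose homology is \emph{adequate}: bounded below over an algebra of type (hp), and
bounded above over one of type (hn). The algebras $A$ and $E$ are of opposite types.

Fushimi \cite[Theorem B]{Fu} weakens the hypotheses on $\HH_0(A)$ and $\HH_{-1}(A)$.
There, too, $\HH(A)$ lives on one side of zero, and the DG modules are subject to the
same two restrictions.

We lift these restrictions as far as is possible, and we impose no vanishing
condition on $\HH(A)$:

\begin{main}
If $\HH(A)$, $\HH(K)$, and $\Ext_A(K,K)$ are degreewise finite, then
\[
\rhom_A(?,K)\col\D{ct}{c}A\opp\xra{\ \equiv\ }\D{ct}{c}E
\]
is an exact equivalence, which induces exact equivalences
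\[
\D{hf}{c}A\opp\xra{\ \equiv\ }\D{tf}{c}E
\quad\text{and}\quad
\D{tf}{c}A\opp\xra{\ \equiv\ }\D{hf}{c}E
\]

It cannot be extended. A DG module $M$ is in $\D{ct}cA$ if and only if the biduality
map $M\to\rhom_E(\rhom_A(M,K),K)$ is an isomorphism. Every triangulated subcategory
of $\D{}{}A$ that contains $A$ and on which $\rhom_A(?,K)$ is fully faithful is
contained in $\D{ct}cA$.
\end{main}

To define the categories, set $?^*=\Hom_k(?,k)$. The subscript $\mathsf c$ selects
the \emph{complete} DG modules, those for which the canonical map
\[
M\to\rhom_E(K^*,K^*\ltensor_AM)
\]
is an isomorphism. The superscript $\mathsf{ct}$ selects those of \emph{countable
type}: $M\simeq N^*$ for some right DG $A$-module $N$, and $\Tor^A(K^*,M)$ has
countable rank over $k$. The superscript $\mathsf{tf}$ means that $\Tor^A(K^*,M)$ is
degreewise finite. For DG $E$-modules the roles of $A$ and $E$ are exchanged.

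The hypotheses of \cite{Av} imply those of the theorem, and under them completeness
has a concrete meaning. Over a suitable model of $A$, a semifree DG module with
underlying module $A\otimes V$ is complete if and only if passing from
$\bigoplus_jA_j\otimes V_{i-j}$ to $\prod_jA_j\otimes V_{i-j}$ in each degree $i$ is
a quasi-isomorphism. In this situation we prove:
\begin{enumerate}[\quad\rm(1)]
\item $\D{hf}{ha}A$ is precisely the adequate part of $\D{ct}cA$.
\item The duality covers all of $\D{hf}{}A$ if and only if $\HH(A)$ has finite rank.
\item If $\HH(A)$ is right noetherian of infinite rank, then the duality covers DG
modules whose homology has uncountable rank in every degree.
\item If $A$ is Golod, then $\D{ct}cA=\D{hf}{ha}A$ if and only if the degrees in
which $\HH(A)$ is non-zero form an infinite set with bounded gaps.
\end{enumerate}

The biduality map is the composition of the completion map with a map induced by
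vector space biduality. In Section \ref{S:bidual} the second map is controlled by a
tower of vector spaces. The main work is done in Section \ref{S:reflexive}, where the
condition on the tower is derived from a mere bound on the rank of $\Tor$. That
section also describes the domain of the duality when nothing is assumed about
$\Ext_A(K,K)$. The theorem is proved in Section \ref{S:koszul}, and statements (1)
to (4) in Sections \ref{S:connected} and \ref{S:golod}. An appendix contains the
linear algebra.

\section{Biduality and completion}
\label{S:bidual}

In this section and the next one $E$ need not be an endomorphism algebra. The
resulting symmetry between $A$ and $E$ is used in the proofs.

\begin{notation}
\label{not:general}
We follow the conventions of \cite[Appendices A and B]{Av} on gradings, signs, and
DG modules. Ranks are taken over $k$, and ``countable'' includes ``finite.''

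Let $A$ and $E$ be DG algebras and $K$ a left DG $A\otimes E$-module with $\HH(K)$
degreewise finite. After passing to a resolution we assume that $K$ is semifree, and
we fix a semifree resolution $\pi\col T\to K^*$ of right DG $A\otimes E$-modules.
Both $K$ and $T$ are then semifree over $A$ and over $E$, and the map $K\to T^*$
adjoint to $\pi$ is a quasi-isomorphism.

The letter $M$ denotes a left DG $A$-module, $N$ a right DG $A$-module, and $L$ a
left DG $E$-module. Each definition and result has a \emph{mirror image}, in which
$A$ and $E$ trade places.
\end{notation}

\begin{bfchunk}{Biduality.}
\label{ch:bidual}
The DG modules
\[
M^\dagger=\Hom_A(M,T^*)\cong(T\otimes_AM)^*
\quad\text{and}\quad
L^\dagger=\Hom_E(L,T^*)\cong(T\otimes_EL)^*
\]
represent $\rhom_A(M,K)$ and $\rhom_E(L,K)$. We say that $M$ is \emph{reflexive} if
the evaluation map $\delta^M\col M\to M^{\dagger\dagger}$ is a quasi-isomorphism.

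Since $(\delta^M)^\dagger\delta^{M^\dagger}$ is the identity, $M^\dagger$ is
reflexive when $M$ is. Hence the two functors $?^\dagger$ are quasi-inverse exact
dualities between the thick subcategories of reflexive objects of $\D{}{}A$ and
$\D{}{}E$.
\end{bfchunk}

\begin{bfchunk}{Completion.}
\label{ch:completion}
Adjointness of tensor products and $\Hom$ yields morphisms
\[
\gamma^M\col M\to\Hom_E(T,T\otimes_AM)
\quad\text{and}\quad
\varepsilon^N\col T\otimes_E\Hom_A(T,N)\to N
\]
We call $M$ \emph{complete} if $\gamma^M$ is a quasi-isomorphism, and $N$
\emph{effectively constructible} if $\varepsilon^N$ is one. As $\gamma^L$ and
$\varepsilon^N$ are the unit and counit of one adjunction, the triangle identities
show that $T\otimes_EL$ is effectively constructible when $L$ is complete, and that
$\Hom_A(T,N)$ is complete when $N$ is effectively constructible.

Set $X=T\otimes_AM$. Under the isomorphism $\Hom_E(X^*,T^*)\cong\Hom_E(T,X^{**})$
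the map $\delta^M$ becomes the composition
\begin{equation}
\label{eq:factor}
M\xra{\ \gamma^M\ }\Hom_E(T,X)\longrightarrow\Hom_E(T,X^{**})
\end{equation}
Indeed, both send $m$ to the pairing that evaluates $\xi\in X^*$ on $t\otimes m$.

These properties of $M$ and $N$ depend only on isomorphism classes in the derived
categories. They are not affected by restriction of scalars along quasi-isomorphisms
of DG algebras $A'\to A$ and $E'\to E$.
\end{bfchunk}

\begin{bfchunk}{Countable resolutions.}
\label{ch:cells}
A DG module is semifree if and only if it has a well-ordered basis in which the
differential of each element is a combination of earlier ones. We fix such a basis.
A \emph{cell submodule} is a DG submodule spanned by a part of the basis; it is
called finite or countable if that part is. Every finite subset lies in a finite
cell submodule.

A DG module is \emph{countably resolved} if it has a semifree resolution with a
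countable basis. This property passes to shifts and to cones. If $\HH(A)$ and
$\HH(N)$ have countable rank, then $N$ is countably resolved: a resolution obtained
by killing cycles needs countably many basis elements at each of countably many steps.
\end{bfchunk}

\begin{lemma}
\label{lem:chain}
Let $F$ be semifree and countably resolved. Each finite cell submodule of $F$ is the
first term of a chain $Q^{(0)}\subseteq Q^{(1)}\subseteq\cdots$ of finite cell
submodules for which $\bigcup_nQ^{(n)}\to F$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Choose inverse homotopy equivalences $f\col F\to G$ and $g\col G\to F$, where $G$ is
semifree with a countable basis, and a homotopy $h$ from $gf$ to the identity. Start
with a countable cell submodule that contains $Q^{(0)}$ and $g(G)$, and enlarge it
repeatedly so as to contain its image under $h$. The union is a countable cell
submodule $F'$ with $h(F')\subseteq F'$. Thus $g\col G\to F'$ and $f|_{F'}$ are
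inverse homotopy equivalences, so $F'\to F$ is a homotopy equivalence. Now exhaust
$F'$ by finite cell submodules.
\end{proof}

\begin{bfchunk}{The tower of a DG module.}
\label{ch:tower}
When $T$ is countably resolved over $E$ we fix a chain $(P^{(n)})$ of finite cell
$E$-submodules of $T$ as in Lemma \ref{lem:chain}, and set
\[
M^{(n)}=\Hom_E(P^{(n)},T\otimes_AM)
\]
The restriction maps $\rho\col M^{(n+1)}\to M^{(n)}$ are surjective, and $M$ is
complete if and only if $M\to\varprojlim M^{(n)}$ is a quasi-isomorphism. With
$\Psi(x)_n=x_n-\rho(x_{n+1})$ there is an exact sequence of complexes
\begin{equation}
\label{eq:milnor}
0\to\varprojlim M^{(n)}\to\prod_nM^{(n)}\xra{\ \Psi\ }\prod_nM^{(n)}\to0
\end{equation}

A tower $(V_n)$ of vector spaces is \emph{essentially finite}, respectively,
\emph{essentially zero}, if for each $n$ the map $V_m\to V_n$ has finite rank,
respectively, is zero, for $m\gg n$.
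\end{bfchunk}

\begin{proposition}
\label{prop:tower}
Assume that $T$ is countably resolved over $E$.

The DG module $M$ is reflexive if and only if it is complete and the tower
$(\HH_i(M^{(n)}))_n$ is essentially finite for each $i$. In that case the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $\Tor^E(T,M^\dagger)$ has countable rank.
\item Given $i$ and $n$, for $m\gg n$ the spaces $\HH_i(M)$ and $\HH_i(M^{(m)})$
have the same image in $\HH_i(M^{(n)})$, and this image has finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
As $P^{(n)}$ has a finite basis, $P^{(n)}\otimes_EM^\dagger\cong(M^{(n)})^*$ holds
naturally. Passing to homology and to colimits we get
\begin{equation}
\label{eq:colim}
\Tor^E(T,M^\dagger)\cong\varinjlim\HH(M^{(n)})^*
\end{equation}
Dualizing gives $\HH_i(M^{\dagger\dagger})\cong\varprojlim\HH_i(M^{(n)})^{**}$. In
view of \eqref{eq:factor}, this identifies $\HH_i(\delta^M)$ with the composition
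\[
\HH_i(M)\xra{\ \alpha_i\ }\varprojlim\HH_i(M^{(n)})
\xra{\ \beta_i\ }\varprojlim\HH_i(M^{(n)})^{**}
\]
Each $\beta_i$ is injective, so $M$ is reflexive if and only if all the $\alpha_i$
and $\beta_i$ are bijective.

By Lemma \ref{lem:bidualTower}, the $\beta_i$ are bijective if and only if the towers
are essentially finite. Such towers have $\varprojlim^1=0$, see \ref{ch:ML}, and then
\eqref{eq:milnor} shows that the $\alpha_i$ are bijective if and only if $M$ is
complete. This proves the criterion.

Finally, (1) follows from \eqref{eq:colim}, because each term has an image of finite
rank in each degree of the colimit. Assertion (2) follows from \ref{ch:ML} and the
surjectivity of $\alpha_i$.
\end{proof}

\begin{Notes}
Apart from boundedness requirements, the conditions in \ref{ch:completion} are those
defining the Auslander and Bass categories of Avramov and Foxby \cite{AF}. The term
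``effectively constructible'' comes from Dwyer, Greenlees, and Iyengar
\cite[\S4]{DGI}. Minamoto \cite{Mi} expresses an arbitrary derived bidual as a
homotopy limit over all morphisms from $M$ to objects of the thick subcategory
generated by $K$.
\end{Notes}

\section{Reflexive DG modules}
\label{S:reflexive}

We now eliminate the tower from the criterion for reflexivity. The notation is that
of \ref{not:general}.

\begin{theorem}
\label{thm:reflexive}
If $T$ is countably resolved over $A$, then the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $M$ is reflexive.
\item $\Tor^A(T,M)$ has countable rank, and $M\simeq N^*$ for some effectively
constructible $N$.
\end{enumerate}
If $T$ is also countably resolved over $E$, then they are equivalent to:
\begin{enumerate}[\quad\rm(i)]
\item[\rm(iii)] $\Tor^A(T,M)$ has countable rank, $M\simeq N^*$ for some $N$, and
$M$ is complete.
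\end{enumerate}
\end{theorem}

By \ref{ch:cells}, the first hypothesis holds whenever $\HH(A)$ has countable rank.

\begin{proof}
(i)$\implies$(ii).
The DG module $L=M^\dagger$ is reflexive and $M\simeq L^\dagger\cong(T\otimes_EL)^*$.
By the mirror image of Proposition \ref{prop:tower}, $L$ is complete and
$\Tor^A(T,L^\dagger)$ has countable rank. By \ref{ch:completion}, $T\otimes_EL$ is
effectively constructible.

(ii)$\implies$(i).
Set $L=\Hom_A(T,N)$. It is complete by \ref{ch:completion}, and
$T\otimes_EL\simeq N$ gives $M\simeq L^\dagger$. So it suffices to show that $L$ is
reflexive. Let $(Q^{(n)})$ be a chain of finite cell $A$-submodules of $T$ as in
Lemma \ref{lem:chain}. The tower of $L$ has
$\HH(L^{(n)})\cong\HH(\Hom_A(Q^{(n)},N))$, whence
\[
\varinjlim\HH(L^{(n)})^*\cong\varinjlim\HH(Q^{(n)}\otimes_AN^*)\cong\Tor^A(T,M)
\]
This has countable rank. By Lemma \ref{lem:baire}, for $m\gg n$ the dual of
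$\HH_i(L^{(m)})\to\HH_i(L^{(n)})$ has finite rank, and hence so does the map itself.
Thus $L$ is reflexive by the mirror image of Proposition \ref{prop:tower}.

For the rest of the proof $T$ is countably resolved over $E$ as well.

(i)$\implies$(iii).
This follows from (ii) and Proposition \ref{prop:tower}.

(iii)$\implies$(i).
We may assume $M=N^*$. Fix $i$ and set $H_n=\HH_{i+1}(M^{(n)})$. By Proposition
\ref{prop:tower} it suffices to prove that $(H_n)$ is essentially finite.

\emph{Step \emph{1}. Topologies.}
When $Q$ is a semifree right DG $A$-module with a finite basis there is a natural
isomorphism $Q\otimes_AM\cong\Hom_A(Q,N)^*$. It turns $Q\otimes_AM$ into a complex
of linearly compact spaces; see \ref{ch:compact}. The differential is continuous, as
are the maps induced by morphisms $Q\to Q'$.

The right DG $A$-module $F^{(n)}=\Hom_E(P^{(n)},T)$ satisfies
$F^{(n)}\otimes_AM\cong M^{(n)}$, compatibly with the restriction maps $\rho$. Under
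this isomorphism $M\to M^{(n)}$ sends $m$ to $\iota_n\otimes m$, where the cycle
$\iota_n\in F^{(n)}$ is the inclusion $P^{(n)}\subseteq T$. Furthermore, $F^{(n)}$
has a finite filtration whose subquotients are shifts of $T$. Therefore it is
semifree and countably resolved, and $\HH(M^{(n)})$ has countable rank.

\begin{Claim}
For each finite cell submodule $Q$ of $F^{(n)}$ and each $j$, the kernel of
$\HH_j(Q\otimes_AM)\to\HH_j(M^{(n)})$ is open, and it maps to zero in
$\HH_j(Q'\otimes_AM)$ for some finite cell submodule $Q'\supseteq Q$.
\end{Claim}

Indeed, Lemma \ref{lem:chain} presents $\HH_j(M^{(n)})$ as the colimit of a sequence
of linearly compact spaces that starts with $\HH_j(Q\otimes_AM)$, so Lemma
\ref{lem:baire} applies.

Taking a $Q$ that contains $\iota_n$, we see that $\HH_j(M)\to\HH_j(M^{(n)})$ has
open kernel. In particular, the image $D_n$ of $\HH_{i+1}(M)$ in $H_n$ has finite
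rank, and
\[
U=\Ker\Big(\HH_i(M)\to\prod_n\HH_i(M^{(n)})\Big)
\]
is closed in $\HH_i(M)$, hence linearly compact.

\emph{Step \emph{2}. A continuous splitting.}
Since $M$ is complete, the homology sequence of \eqref{eq:milnor} yields an exact
sequence
\begin{equation}
\label{eq:four}
\HH_{i+1}(M)\to\prod_nH_n\xra{\ \Psi\ }\prod_nH_n\xra{\ \eth\ }U\to0
\end{equation}
We construct a right inverse of $\eth$ whose components have open kernels.

By \ref{ch:compact} there is a continuous linear map $z\col U\to M_i$ such that
$z(u)$ is a cycle representing $u$. By the Claim, for each $n$ there is a finite
cell submodule $R^{(n)}\subseteq F^{(n)}$ containing $\iota_n$, such that
$\iota_n\otimes z(u)$ is a boundary in $R^{(n)}\otimes_AM$ for all $u\in U$. Using
\ref{ch:compact} again, choose continuous linear maps
\[
h_n\col U\to(R^{(n)}\otimes_AM)_{i+1}
\quad\text{with}\quad
\dd h_n(u)=\iota_n\otimes z(u)
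\]
Let $Q$ be a finite cell submodule of $F^{(n)}$ containing $R^{(n)}$ and
$\rho(R^{(n+1)})$. Then $h_n-\rho h_{n+1}$ maps $U$ continuously to the cycles of
$Q\otimes_AM$. By the Claim, the induced map $\theta_n\col U\to H_n$ has open kernel.

The element $\theta(u)=(\theta_n(u))_n$ is the class of $\Psi((h_n(u))_n)$. So
$\eth\theta(u)$ corresponds to the class of the cycle
$(\dd h_n(u))_n=(\iota_n\otimes z(u))_n$ in $\varprojlim M^{(n)}$. This means
$\eth\theta(u)=u$. We obtain
\[
\prod_nH_n=\theta(U)\oplus\im(\Psi)
\]

\emph{Step \emph{3}. Conclusion.}
Set $V_n=H_n/D_n$ and $\Pi=\prod_nV_n$, and let $Y$ be the image of $\theta(U)$ in
$\Pi$. As a continuous image of $U$, it is closed; see \ref{ch:compact}.

The maps $D_{n+1}\to D_n$ are surjective, so $\Psi$ maps $\prod_nD_n$ onto itself.
By \eqref{eq:four} the kernel of $\Psi$ lies in $\prod_nD_n$. It follows that $\Psi$
induces an injective endomorphism of $\Pi$ and that $\Pi=Y\oplus\Psi(\Pi)$. Each
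$V_n$ has countable rank, so $(V_n)$ is essentially zero by Lemma \ref{lem:open}.
Thus for $m\gg n$ the map $H_m\to H_n$ lands in $D_n$, which has finite rank.
\end{proof}

\begin{Notes}
The space $U$ in the proof is isomorphic to $\varprojlim^1H_n$. When $\HH(M)$ is
degreewise finite its vanishing also follows from the argument of Gray \cite{Gr},
by which $\varprojlim^1$ of a tower of countable objects is either zero or
uncountable. In general no such bound on $U$ is available, and Step 2 takes its place.
\end{Notes}

\section{Koszul duality}
\label{S:koszul}

Here we specialize to endomorphism algebras, deduce the main theorem, and show how
completeness can be tested over $A$.

\begin{notation}
\label{not:koszul}
In addition to \ref{not:general}, we assume that $T$ is countably resolved over $A$
and over $E$, and that the homothety map $E\to\Hom_A(K,K)$ is a quasi-isomorphism.
The maps
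\[
\Hom_A(T,T)\xra{\ \simeq\ }\Hom_A(T,K^*)\cong\Hom_A(K,T^*)
\xleftarrow{\ \simeq\ }\Hom_A(K,K)
\]
are compatible with homotheties, so the last condition says that
$\gamma^E\col E\to\Hom_A(T,T)$ is a quasi-isomorphism. Thus these assumptions
persist when $A$ and $E$ are exchanged if and only if the DG module $A$ is complete.

The situation in the introduction is a special case. Take $K$ semifree over $A$, set
$E=\End_A(K)$, resolve $K$ over $A\otimes E$, and use \ref{ch:cells}.
\end{notation}

\begin{theorem}
\label{thm:koszul}
The objects of $\D{ct}cA$ and $\D{ct}cE$ are the reflexive DG modules. The functors
$\rhom_A(?,K)$ and $\rhom_E(?,K)$ yield quasi-inverse exact equivalences
\[
\D{ct}cA\opp\equiv\D{ct}cE\qquad
\D{hf}cA\opp\equiv\D{tf}cE\qquad
\D{tf}cA\opp\equiv\D{hf}cE
\]
of which the last two are restrictions of the first. If $\rhom_A(?,K)$ is fully
faithful on a full subcategory that contains $M$ and the shifts of $A$, then $M$ is
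in $\D{ct}cA$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:reflexive} and its mirror image. The first
equivalence then comes from \ref{ch:bidual}.

Let $M$ be complete. If $\HH(M)$ is degreewise finite, then $M\simeq M^{**}$, and
$\Tor^A(T,M)$ has countable rank because $T$ is countably resolved over $A$; so $M$
is in $\D{ct}cA$. If $\Tor^A(T,M)$ is degreewise finite, then so is each
$\HH(M^{(n)})$, and $M$ is reflexive by Proposition \ref{prop:tower}. The same holds
over $E$. The other two equivalences follow, since for reflexive $M$ we have
\[
\HH(M^\dagger)\cong\Tor^A(T,M)^*
\quad\text{and}\quad
\HH(M)\cong\Tor^E(T,M^\dagger)^*
\]

For the last assertion, note that $\HH_i(\delta^M)$ is the composition
\[
\Hom_{\D{}{}A}(\shift^iA,M)\to\Hom_{\D{}{}E}(M^\dagger,(\shift^iA)^\dagger)
\cong\Hom_{\D{}{}A}(\shift^iA,M^{\dagger\dagger})
\]
of the map induced by $?^\dagger$ with the adjunction isomorphism.
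\end{proof}

\begin{bfchunk}{Evaluation maps.}
\label{ch:evaluation}
Let $M$ be semifree. Choose a quasi-isomorphism $K^*\otimes_AM\to J$ of right DG
$E$-modules with $J$ semi-injective; this means that $\Hom_E(?,J)$ is exact and
preserves quasi-isomorphisms. For a right DG $A$-module $G$ set
$G^\vee=\Hom_A(G,K^*)\cong(G\otimes_AK)^*$. Evaluation defines a natural morphism
\[
\omega^G\col G\otimes_AM\to\Hom_E(G^\vee,J)
\]
of exact functors that preserve quasi-isomorphisms, and $\omega^A$ represents
$\gamma^M$. We write $\thick(T)$ for the thick subcategory generated by $T$ in the
derived category of right DG $A$-modules.

\begin{Claim}
If $G$ is in $\thick(T)$, then $G^\vee$ is perfect over $E$ and $\omega^G$ is a
quasi-isomorphism.
\end{Claim}

It is enough to treat $G=T$. By \ref{not:koszul}, the map $E\to T^\vee$ that sends
$e$ to $\pi e$ is a quasi-isomorphism. It induces a quasi-isomorphism
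$\Hom_E(T^\vee,J)\to J$, whose composition with $\omega^T$ is the quasi-isomorphism
$T\otimes_AM\to K^*\otimes_AM\to J$.
\end{bfchunk}

\begin{proposition}
\label{prop:adic}
Let $I^{(0)}\supseteq I^{(1)}\supseteq\cdots$ be DG ideals of $A$ such that each
$A/I^{(n)}$ is in $\thick(T)$ and each tower $(\Tor^A_i(I^{(n)},K))_n$ is
essentially zero. For a semifree DG module $M$ the following hold.
\begin{enumerate}[\quad\rm(1)]
\item $M$ is complete if and only if $M\to\varprojlim M/I^{(n)}M$ is a
quasi-isomorphism.
\item If $M$ is reflexive, then given $i$ and $n$, for $m\gg n$ the spaces
$\HH_i(M)$ and $\HH_i(M/I^{(m)}M)$ have the same image in $\HH_i(M/I^{(n)}M)$, and
this image has finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{ch:evaluation}, the $S^{(n)}=(A/I^{(n)})^\vee$ form a chain of perfect DG
$E$-submodules of $K^*$. We have $\HH(K^*/S^{(n)})\cong\Tor^A(I^{(n)},K)^*$, and the
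colimit of these spaces is zero. So $\bigcup_nS^{(n)}\to K^*$ is a quasi-isomorphism.

(1) This gives the right-hand quasi-isomorphism in the commutative square
\[
\begin{CD}
M@>{\omega^A}>>\Hom_E(K^*,J)\\
@VVV @VV{\simeq}V\\
\varprojlim M/I^{(n)}M@>{\simeq}>>\varprojlim\Hom_E(S^{(n)},J)
\end{CD}
\]
The bottom map is a quasi-isomorphism, being the limit of the quasi-isomorphisms
$\omega^{A/I^{(n)}}$ between two towers of surjections. The assertion follows.

(2) Both $(P^{(n)})$ and $(S^{(n)})$ are chains of perfect DG modules whose unions
are quasi-isomorphic to $K^*$. In the derived category, morphisms out of a perfect
DG module commute with such unions. After passing to subsequences we thus find
morphisms $P^{(n)}\to S^{(n)}\to P^{(n+1)}$ that are compatible with the maps to
$K^*$ and whose successive compositions are the inclusions. On applying
$\Ext_E(?,J)$ and \ref{ch:evaluation}, we see that the towers $(\HH_i(M^{(n)}))$ and
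$(\HH_i(M/I^{(n)}M))$ are interlaced, compatibly with the maps from $\HH_i(M)$. Now
use Proposition \ref{prop:tower}(2).
\end{proof}

\begin{bfchunk}{Algebras with degrees of both signs.}
\label{ch:weights}
Let $A$ have an additional grading by non-negative weights, with $k$ in weight $0$
and a complex of finite rank in each weight. Let $K\simeq k$, and assume that
$\HH(A)$ and $\Ext_A(k,k)$ are degreewise finite. Then $A$ is complete, so the
duality covers all perfect DG modules.

Indeed, let $I^{(n)}$ be the part of weight $>n$. Then $A/I^{(n)}$ is in $\thick(k)$,
so $\Tor^A_i(I^{(n)},k)$ has finite rank. As $\Tor^A_i(I^{(m)},k)$ lives in weights
$>m$, Proposition \ref{prop:adic} applies. The map $A\to\varprojlim A/I^{(n)}$ is a
quasi-isomorphism, because each $\HH_i(A)$ involves only finitely many weights.

An example is $A=k[s,t]/(st)$ with $|s|=2$ and $|t|=-2$. Here $\Tor^A(k,k)$ has a
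basis of alternating words in two letters, of degrees $3$ and $-1$.
\end{bfchunk}

When $T$ is proxy-small in the sense of \cite{DGI}, the domain of the duality can be
described by means of a single perfect DG module.

\begin{proposition}
\label{prop:proxy}
Assume that $T$ is in the localizing subcategory generated by a perfect DG module
$Q\in\thick(T)$. Then $M$ is in $\D{ct}cA$ if and only if $\HH(Q\ltensor_AM)$ is
degreewise finite and $\Ext_A(Z,M)=0$ for all $Z$ with $Q\ltensor_AZ\simeq0$.
\end{proposition}

\begin{proof}
We first show that the condition on $\Ext$ is equivalent to completeness. Since
$Q\ltensor_AZ\simeq0$ implies $T\otimes_AZ\simeq0$, the target $\widehat M$ of
$\gamma^M$ satisfies the condition, by adjointness. As $Q$ is perfect,
$Q\ltensor_A\widehat M\simeq\rhom_E(Q^\vee,T\otimes_AM)$, and this identifies
$Q\ltensor_A\gamma^M$ with $\omega^Q$. By \ref{ch:evaluation} the cone $Z$ of
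$\gamma^M$ has $Q\ltensor_AZ\simeq0$. If $M$ satisfies the condition, then
$\Ext_A(Z,Z)=0$, so $M$ is complete.

If $M$ is of countable type, then $\HH(Q\ltensor_AM)$ is a dual because $Q$ is
perfect, and has countable rank because $Q$ is in $\thick(T)$. So it is degreewise
finite.

Conversely, let $M$ be complete with $\HH(Q\ltensor_AM)$ degreewise finite. A
morphism from a compact object to an object of the localizing subcategory generated
by $Q$ factors through $\thick(Q)$; see \cite[\S2]{Ne}. Hence the map
$A\to\Hom_E(P^{(n)},T)$ that sends $1$ to the inclusion factors through some $Q'$ in
$\thick(Q)$. By adjointness, $P^{(n)}\to K^*$ factors through $Q'^\vee$. The latter
is perfect, so $P^{(n)}\to P^{(m)}$ factors through it for $m\gg n$. By
\ref{ch:evaluation} the map $\HH_i(M^{(m)})\to\HH_i(M^{(n)})$ then factors through
$\HH_i(Q'\ltensor_AM)$, which has finite rank. Proposition \ref{prop:tower} shows
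that $M$ is reflexive.
\end{proof}

\begin{remark}
\label{rem:sharp}
Theorem \ref{thm:reflexive} fails without its countability hypotheses, even when
$E\simeq\rhom_A(K,K)$. Let $A$ be the tensor algebra $\ten V$ of a space of infinite
rank in degree $1$, let $K\simeq k$, and let $E$ be the dual $(\babar A)^*$ of the
bar construction; see \cite[9.5]{Av}. The DG module $E$ is reflexive, as $\delta^E$
is the homothety map, and hence so is $k\simeq E^\dagger$. The complex
$X=T\otimes_Ak$ has homology $k\oplus\shift V$.

If $V$ has uncountable rank, then $M=k$ violates condition (ii).

If $V$ has countable rank, then $T$ is countably resolved over $A$, but $k$ is not
complete. Indeed, otherwise \eqref{eq:factor} would give
$\Hom_E(T,X^{**}/X)\simeq0$. The homology of $X^{**}/X$ is non-zero and lies in
degree $2$. Since $E_0=k$ and $E_{>0}=0$, truncating on both sides shows that a DG
$E$-module with homology in a single degree is quasi-isomorphic to a direct sum of
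copies of a shift of $k$. So $\shift^2T$ is a direct summand of $X^{**}/X$ in the
derived category, which is a contradiction.
\end{remark}

\begin{Notes}
The entire category $\D{}{}A$ takes part in a Koszul duality if the target is changed
to a derived category of the second kind, of DG comodules or of pseudocompact DG
modules; see Positselski \cite{Po} and Chuang, Lazarev, and Mannan \cite{CLM}.
Theorem \ref{thm:koszul} keeps the ordinary derived category of $E$.

Reflexivity of $A$ itself is the dc-completeness of \cite{DGI}. Booth, Goodbody, and
Opper \cite{BGO} relate it to dualities between perfect DG modules and those with
homology of finite rank. Minamoto \cite{Mi} computes the bidual of $A$ from quotients
$A/I^{(n)}$, in particular for algebras with weights. The first paragraph in the
proof of Proposition \ref{prop:proxy} follows the method of Dwyer and Greenlees
\cite{DG} and of \cite[\S4]{DGI}.
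\end{Notes}

\section{Connected DG algebras}
\label{S:connected}

We return to the hypotheses of \cite{Av} and compare the two dualities.

\begin{notation}
\label{not:connected}
Let $\HH(A)$ be degreewise finite with $\HH_0(A)=k$, let (hp) or (hn) hold, let
$\HH(K)=k$, and let $E\to\Hom_A(K,K)$ be a quasi-isomorphism. By
\cite[9.2 and 9.3]{Av} we may assume that $A$ is degreewise finite and augmented,
that $K\simeq k$, and that the augmentation ideal satisfies
\[
\text{(p)}\quad\ov A_{\le0}=0
\qquad\text{or}\qquad
\text{(n)}\quad\ov A_{\ge-1}=0
\]
By \cite[9.5]{Av} we have $\HH(E)\cong\HH(\babar A)^*$, which is degreewise finite.
So the assumptions of \ref{not:koszul} hold.
\end{notation}

\begin{bfchunk}{Truncations.}
\label{ch:truncations}
For $n\ge0$ define DG ideals, in cases (p) and (n), by
\[
I^{(n)}=A_{>n}\oplus\dd(A_{n+1})
\qquad\text{and}\qquad
I^{(n)}=A_{<-n}\oplus C_{-n}
\]
where $C_{-n}$ is a complement to the cycles in $A_{-n}$. Their homology is the part
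of $\HH(A)$ in the degrees $j$ with $|j|>n$. Filtering $A/I^{(n)}$ by powers of
$\ov A$ shows that it lies in $\thick(k)$. The bar construction gives
$\Tor^A_i(I^{(n)},k)=0$ for $|i|<n$. Thus Proposition \ref{prop:adic} applies, and
its first part is the description of completeness given in the introduction.
\end{bfchunk}

\begin{theorem}
\label{thm:connected}
In the situation of \emph{\ref{not:connected}} the following hold.
\begin{enumerate}[\quad\rm(1)]
\item Every DG module with adequate homology is complete, and
\[
\D{ct}cA\cap\D{}{ha}A=\D{hf}{ha}A
\]
\item The functor $\rhom_A(?,K)$ is fully faithful on $\D{hf}{}A$ if and only if
$\HH(A)$ has finite rank. In that case $\D{ct}cA=\D{hf}{}A$.
\item If $\HH(A)$ is right noetherian, then $\prod_{j\in\BZ}\shift^jA$ is in
$\D{tf}cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A DG module with adequate homology is quasi-isomorphic to an adequate truncation.
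The bar resolution $M$ of the latter is semifree with an adequate basis; see
\cite[4.9]{Av}. In any given degree $I^{(n)}M$ is zero for $n\gg0$, so $M$ is
complete by Proposition \ref{prop:adic}(1). If $\HH(M)$ is degreewise finite, then
$M$ is in $\D{ct}cA$ by Theorem \ref{thm:koszul}. The converse follows from
Proposition \ref{prop:adic}(2), as $\HH_i(M)=\HH_i(M/I^{(n)}M)$ for $n\gg0$.

(2) If the functor is fully faithful on $\D{hf}{}A$, then $A^*$ is reflexive by
Theorem \ref{thm:koszul}. So $A^*\simeq(T\otimes_EL)^*$ for some semifree $L$. Both
sides have degreewise finite homology, and dualizing gives $A\simeq T\otimes_EL$.
Being compact, $A$ is a direct summand of $T\otimes_EL'$ in the derived category for
some finite cell submodule $L'$ of $L$. Hence $\HH(A)$ has finite rank.

If $\HH(A)$ has finite rank, then $\HH(I^{(n)})=0$ for $n\gg0$. For those $n$ the map
$M\to M/I^{(n)}M$ is a quasi-isomorphism for every semifree $M$. By Proposition
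\ref{prop:adic}, every DG module is complete and every reflexive one has degreewise
finite homology. Theorem \ref{thm:koszul} now yields $\D{ct}cA=\D{hf}{}A$.

(3) Let $M$ be a semifree resolution of $\prod_j\shift^jA$. The right
$\HH(A)$-module $k$ has a resolution by finitely generated free modules, so
$\Tor^{\HH(A)}_p(k,?)$ commutes with products. Thus $\Tor_p^{\HH(A)}(k,\HH(M))$ is
$\prod_j\shift^jk$ for $p=0$ and is zero for $p>0$. The Eilenberg--Moore spectral
sequence converges, since it comes from an exhaustive filtration that is bounded
below. It shows that the natural map $G\otimes_AM\to\prod_j\shift^jG$ is a
quasi-isomorphism for $G=k$. In particular, $\Tor^A(k,M)$ is degreewise finite.

The same map is then a quasi-isomorphism for $G=A/I^{(n)}$. Taking limits of towers
of surjections gives $\varprojlim M/I^{(n)}M\simeq\prod_j\shift^jA$, compatibly with
the maps from $M$. So $M$ is complete by Proposition \ref{prop:adic}(1).
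\end{proof}

\begin{remark}
The three conditions that define $\D{ct}cA$ are independent. Take $A=k[x]$ with
$|x|=2$. The DG module $A^*$ is of countable type, but it is not reflexive by the
proof of (2), and so is not complete. The direct sum and the product of infinitely
many copies of $k$ in degree $0$ are complete by (1). A countable such sum has $\Tor$
of countable rank but is not a dual, while the product is a dual with $\Tor$ of
uncountable rank.
\end{remark}

\section{Golod DG algebras}
\label{S:golod}

Theorem \ref{thm:connected}(3) leaves open whether $\D{hf}{ha}A$ can ever be the
whole domain of the duality. We decide this for the algebras with free $\Ext$ algebras.

\begin{notation}
We keep \ref{not:connected} and set $U=(\shift\,\ov{\HH(A)})^*$. The DG algebra $A$
is \emph{Golod} if $\HH(E)$ is isomorphic to the tensor algebra $\ten U$. By
\cite[Theorem 11.4]{Av} this holds if and only if $A$ is formal and
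$\ov{\HH(A)}{}^2=0$.
\end{notation}

\begin{theorem}
\label{thm:golod}
For a Golod DG algebra $A$ the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item $\D{ct}cA=\D{hf}{ha}A$.
\item There is an integer $g$ such that the set $\{|j|:\HH_j(A)\ne0\}$ meets every
interval of $g$ consecutive positive integers.
\end{enumerate}
\end{theorem}

Set $R=\ten U$ and choose a quasi-isomorphism $R\to E$. The algebra $R$ is degreewise
finite and satisfies (n) or (p). By Theorem \ref{thm:connected}(1) the DG module $A$
is complete, so Sections \ref{S:koszul} and \ref{S:connected} apply to $R$, with $A$
in the role of $E$. Fix a homogeneous basis of $U$ and call its elements letters.

\begin{lemma}
\label{lem:golod}
If $M$ is a reflexive DG $R$-module and $i$ is an integer, then
$\HH_{i-\deg u}(M)=0$ for all but finitely many letters $u$.
\end{lemma}

\begin{proof}
We take $M$ semifree and set $H=\HH(M)$. The ideal $I^{(n)}$ of $R$ from
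\ref{ch:truncations} is a free right $R$-module. A basis is the set $B^{(n)}$ of
words that lie in $I^{(n)}$ and have no proper initial segment in $I^{(n)}$. Thus
$\HH(I^{(n)}M)=I^{(n)}\otimes_RH$, and the multiplication map
$\mu_n\col(I^{(n)}\otimes_RH)_i\to H_i$ fits into an exact sequence
\[
H_{i+1}\to\HH_{i+1}(M/I^{(n)}M)\to(I^{(n)}\otimes_RH)_i\xra{\ \mu_n\ }H_i
\to\HH_i(M/I^{(n)}M)
\]
By Proposition \ref{prop:adic}(2), each $\Coker(\mu_n)$ has finite rank, and we can
fix $n$ so that $\Ker(\mu_n)\to\Ker(\mu_0)$ is zero.

As $M$ is quasi-isomorphic to a dual, the spaces $H_j$ are linearly compact and $R$
acts by continuous maps. So $\im(\mu_n)$ is the union of the closed subspaces
$\sum_{b\in B}bH_{i-\deg b}$, where $B$ runs through a chain of finite sets
exhausting $B^{(n)}$. Lemma \ref{lem:baire}, applied to the quotients of $H_i$ by
these subspaces, shows that $\im(\mu_n)$ equals one of them. Fix the corresponding $B$.

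All but finitely many letters $u$ lie in $B^{(n)}\smallsetminus B$, and no word in
$B$ starts with such a letter. For $x\in H_{i-\deg u}$ write
$ux=\sum_{b\in B}bx_b$. Then $u\otimes x-\sum_bb\otimes x_b$ lies in $\Ker(\mu_n)$,
so its image in $I^{(0)}\otimes_RH=U\otimes H$ is zero. The coefficient of $u$ in
that image is $x$, whence $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:golod}}]
The first equivalence in Theorem \ref{thm:koszul} extends the equivalence
$\D{hf}{ha}A\opp\equiv\D{hf}{ha}E$ of \cite[Theorem 9.1]{Av}. In view of Theorem
\ref{thm:connected}(1), condition (i) therefore holds if and only if every reflexive
DG $R$-module has adequate homology. Set $\sigma=1$ if $R$ is of type (p) and
$\sigma=-1$ if it is of type (n). Adequacy means $\HH_j(M)=0$ for $\sigma j\ll0$.

(ii)$\implies$(i).
Each $j$ with $\sigma j\ll0$ has the form $i-\deg u$ with $0\le i<g$ and $u$ a
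letter. By Lemma \ref{lem:golod}, applied to these $g$ values of $i$, a reflexive $M$
has $\HH_j(M)\ne0$ for only finitely many such $j$.

(i)$\implies$(ii).
If (ii) fails, then there are integers $d_j$ with $0<\sigma d_1<\sigma d_2<\cdots$
and $U_i=0$ whenever $|i-d_j|\le j$. Set $M^j=\shift^{-d_j}k$ and
$M=\bigoplus_jM^j$; the homology of $M$ is not adequate.

As $\Tor^R(k,k)=k\oplus\shift U$, in any given degree only finitely many of the DG
modules $(M^j)^\dagger$ have homology. Hence
$\bigoplus_j(M^j)^\dagger\to\prod_j(M^j)^\dagger=M^\dagger$ is a quasi-isomorphism.
This identifies $\delta^M$ with the map
$\bigoplus_jM^j\to\prod_j(M^j)^{\dagger\dagger}$. It is a quasi-isomorphism, because
the $M^j$ are reflexive and lie in distinct degrees. So $M$ is reflexive and (i) fails.
\end{proof}

\begin{Notes}
The theorem shows that the restrictions on $\HH(M)$ in \cite{Av} cannot be relaxed
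for all algebras at once: they are necessary over the trivial extension
$k\ltimes V$ with $V_j=k$ for all $j\ge1$. Beyond the Golod and the noetherian cases
we have not determined for which algebras condition (i) holds.
\end{Notes}

\appendix

\section{Towers of vector spaces}

We collect three lemmas on sequences of ungraded vector spaces. They use the fact
that a product of infinitely many copies of $k$ has uncountable rank.

\begin{bfchunk}{Limits.}
\label{ch:ML}
A tower $(V_n)_{n\ge0}$ is a sequence of linear maps $\rho\col V_{n+1}\to V_n$. Its
$\varprojlim$ and $\varprojlim^1$ are the kernel and the cokernel of the
endomorphism $\Psi$ of $\prod_nV_n$ given by $\Psi(x)_n=x_n-\rho(x_{n+1})$.

In an essentially finite tower the images of the maps $V_m\to V_n$ stabilize for each
$n$. This is the Mittag-Leffler condition. It implies that $\varprojlim^1V_n=0$ and
that the stable image in $V_n$ is the image of the limit.
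\end{bfchunk}

\begin{lemma}
\label{lem:bidualTower}
The injective map $\varprojlim V_n\to\varprojlim V_n^{**}$ is bijective if and only
if $(V_n)$ is essentially finite.
\end{lemma}

\begin{proof}
If $V_m\to V_n$ has finite rank, then $V_m^{**}\to V_n^{**}$ lands in $V_n$. This
proves ``if.''

Suppose that for some $n$ all the maps $V_m\to V_n$ have infinite rank. Choose
$v_m\in V_m$, for $m\ge n$, whose images in $V_n$ are linearly independent, and write
$v_{m,l}$ for the image of $v_m$ in $V_l$. On the space of sequences in $k$ modulo
those that are eventually zero, choose a linear form $\lambda$ with
$\lambda(1,1,\dots)=1$. The formula
\[
\xi_l(f)=\lambda\big((f(v_{m,l}))_{m\gg0}\big)\quad\text{for}\quad f\in V_l^*
\]
defines an element $(\xi_l)$ of $\varprojlim V_l^{**}$. For each $v\in V_n$ there is
an $f\in V_n^*$ with $f(v)=0$ and $f(v_{m,n})=1$ for $m\gg0$. Then $\xi_n(f)=1$, so
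$\xi_n$ is not in $V_n$.
\end{proof}

\begin{bfchunk}{Linearly compact spaces.}
\label{ch:compact}
A \emph{linearly compact} space is a dual space $W^*$ with the topology of pointwise
convergence, $k$ being discrete. We use the following facts; see
\cite[Chapter II, \S6]{Le}.

The closed subspaces of $W^*$ are the annihilators of the subspaces of $W$, and the
continuous linear maps of linearly compact spaces are the duals of linear maps. Hence
kernels, images, and cokernels of such maps are linearly compact, and a continuous
surjection has a continuous linear section. A closed subspace is open if and only if
it has finite corank, and its sum with a subspace of finite rank is closed. A
continuous linear map from a linearly compact space to a product of discrete spaces
has closed image.
\end{bfchunk}

\begin{lemma}
\label{lem:baire}
Let $C_0\to C_1\to\cdots$ be continuous linear maps of linearly compact spaces. If
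$C=\varinjlim C_m$ has countable rank, then for each $n$ the kernel of $C_n\to C$ is
open, and is equal to that of $C_n\to C_m$ for $m\gg n$.
\end{lemma}

\begin{proof}
The kernels $Z_m$ of $C_n\to C_m$ are closed and their union has countable corank. So
$C_n=\bigcup_m(Z_m+D_m)$ for an ascending chain of subspaces $D_m$ of finite rank.
Write $C_n=W^*$. Then $Z_m+D_m$ is the annihilator of a subspace $W_m$ of $W$, the
$W_m$ descend, and each linear form on $W$ vanishes on some $W_m$.

If $W_m\ne W_{m+1}$ for infinitely many $m$, pick $w_m\in W_m\smallsetminus W_{m+1}$
for each of them. These vectors are linearly independent, and a form with value $1$
on all of them vanishes on no $W_m$. Hence the $W_m$ stabilize, necessarily at $0$.
Thus some $Z_m$ has finite corank, and the assertions follow.
\end{proof}

The last proof adapts that of Banach's open mapping theorem.

\begin{lemma}
\label{lem:open}
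Let $(V_n)$ be a tower of spaces of countable rank, and give $\Pi=\prod_nV_n$ the
product of the discrete topologies. If $\Psi$ is injective and
$\Pi=Y\oplus\Psi(\Pi)$ for a closed subspace $Y$, then $(V_n)$ is essentially zero.
\end{lemma}

\begin{proof}
Set $\Pi_r=\{x\in\Pi\mid x_n=0\text{ for }n<r\}$ and $W_r=Y+\Psi(\Pi_r)$. The space
$\Pi/W_r\cong\Pi/\Pi_r$ has countable rank.

For fixed $r$ the descending chain $(W_r+\Pi_s)_s$ stabilizes. Otherwise there are
elements $x^s\in\Pi_s\smallsetminus(W_r+\Pi_{s+1})$ for all $s$ in an infinite set
$S$. Looking at the first non-zero coefficient shows that
$(c_s)\mapsto\sum_sc_sx^s$ embeds $k^S$ in $\Pi/W_r$, which is impossible. So there
is an $s(r)\ge r$ with $\Pi_{s(r)}\subseteq W_r+\Pi_s$ for all $s$.

Next we show that $\Pi_{s(r)}\subseteq W_r$. Given $x^r\in\Pi_{s(r)}$, for $j\ge r$
write successively
\[
x^j=y^j+\Psi(p^j)+x^{j+1}
\quad\text{with}\quad y^j\in Y,\quad p^j\in\Pi_j,\quad x^{j+1}\in\Pi_{s(j+1)}
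\]
The series $\sum_{j\ge r}p^j$ converges to some $p\in\Pi_r$, and the $x^j$ tend to
$0$. As $\Psi$ is continuous, $x^r-\Psi(p)$ is the limit of the partial sums of
$\sum_jy^j$. It therefore lies in $Y$, as required.

Finally, fix $n$, let $m\ge s(n+1)$, and take $v\in V_m$. The element
\[
\tilde v=(\rho^m(v),\dots,\rho(v),v,0,0,\dots)\in\Pi
\]
has $\Psi(\tilde v)\in\Pi_m\subseteq Y+\Psi(\Pi_{n+1})$. Since
$Y\cap\Psi(\Pi)=0$ and $\Psi$ is injective, $\tilde v$ lies in $\Pi_{n+1}$. Thus $v$
maps to zero in $V_n$.
\end{proof}

\end{document}
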